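\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\hi}{\hat\imath}
\newcommand{\hj}{\hat\jmath}

\title[An asymptotic Morris identity with unequal exponents]{An asymptotic Morris identity with unequal exponents and the volumes of individual flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

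\begin{abstract}
The Morris constant term identity gives the volumes of a family of flow polytopes that includes the Chan--Robbins--Yuen polytope. Morales and Shi subdivided these polytopes into pieces indexed by subsets $S\subseteq[n]$, and found a product formula for the total volume of the pieces with $|S|=k$. We determine the volume of each single piece up to a factor $1+o(1)$, uniformly in $S$. More generally, we prove an asymptotic Morris identity in which the exponents $a$ and $b$ are replaced by arbitrary bounded sequences of positive integers. The formula is an explicit trigonometric product times two bounded factors, one for each end of the graph. The proof treats the logarithmic gradient of the volume as a system of charges close to equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
Let $G$ be a multigraph on $\{0,\dots,n+1\}$ whose edges point toward their larger endpoint. The \emph{flow polytope} $\mathcal F_G$ consists of the nonnegative unit flows from $0$ to $n+1$. We write $\vol G$ for its normalized volume. For the complete graph, Chan, Robbins and Yuen \cite{CRY} conjectured that this volume is a product of Catalan numbers, and Zeilberger \cite{Z} derived their conjecture from the Morris identity.

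Take sequences $\ba,\bb$ of $n$ positive integers and a positive integer $c$. Let $k_{n+2}^{\ba,\bb,c}$ have $a_i$ edges $(0,i)$ and $b_i$ edges $(i,n+1)$ for $i\in[n]$, and $c$ edges $(i,j)$ for $1\le i<j\le n$. The Postnikov--Stanley and Baldoni--Vergne formula \cite{BV} says that its volume is the number of integer flows with net flow $0$ at the source and $\operatorname{indeg}(i)-1$ at each $i\in[n]$. That is,
\begin{equation}\label{eq:CT}
M_n(\ba,\bb,c):=\vol k_{n+2}^{\ba,\bb,c}=\CT_{x_n}\cdots\CT_{x_1}\prod_{i=1}^n x_i^{1-a_i}(1-x_i)^{-b_i}\prod_{i<j}(x_j-x_i)^{-c}.
\end{equation}
We identify an integer with the corresponding constant sequence. For constant sequences there is a closed form.

\begin{theorem}[Zeilberger \cite{Z}; Corteel--Kim--M\'esz\'aros \cite{CKM}]\label{thm:morris}
For positive integers $a,b,c$,
\[
M_n(a,b,c)=\prod_{j=0}^{n-1}\frac{\Gamma(a+b-1+(n-1+j)\frac c2)\,\Gamma(1+\frac c2)}{\Gamma(a+j\frac c2)\,\Gamma(b+j\frac c2)\,\Gamma(1+(j+1)\frac c2)}.
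\]
\end{theorem}

Extending work of M\'esz\'aros \cite{M}, Morales and Shi \cite{MS} cut the flow polytope of $k_{n+2}^{a,b+1,c}$ into flow polytopes indexed by the sets $S\subseteq[n]$. If $1_S$ is the indicator vector of $S$, the piece indexed by $S$ has volume
\[
V(S)=M_n(a-1_S,\,b+1_S,\,c).
\]

\begin{theorem}[Morales--Shi \cite{MS}]\label{thm:MS}
We have $\sum_S V(S)=M_n(a,b+1,c)$ and
\[
\Psi_n(k,a,b,c):=\sum_{|S|=k}V(S)=\binom nk M_n(a,b,c)\prod_{j=1}^k\frac{a-1+(n-j)\frac c2}{b+(j-1)\frac c2}.
\]
\end{theorem}

Shyntas \cite{Sh} recently proved the case $a=b=c=1$ combinatorially. Both proofs depend on summing over $S$, and neither gives the separate terms. The terms also contain large primes. For example,
\[
\Psi_4(1,2,1,1)=1400=28+100+292+980,\qquad 292=4\cdot73.
\]
The capacity bounds of Leake and Morales \cite{LM}, developed further in \cite{LY}, do apply to a single term. The upper and lower bounds of \cite{LM} locate \eqref{eq:CT} within a factor $e^{O(n\log n)}$. We find it within a factor $1+o(1)$.

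\subsection{A Morris identity with unequal exponents}
For $i\in[n]$ put
\[
\varphi_i=\frac{(2i-1)\pi}{4n},\qquad F_i=\frac1n\Big[\Big(a_i-\frac{c+2}4\Big)\cot\varphi_i-\Big(b_i-\frac{c+2}4\Big)\tan\varphi_i\Big],
\]
and define the product
\[
Z_n(\ba,\bb)=\prod_{i=1}^n(\sin\varphi_i)^{-2a_i}(\cos\varphi_i)^{-2b_i}\prod_{1\le i<j\le n}\left(\frac{\sin(\varphi_j-\varphi_i)}{\sin(\varphi_j+\varphi_i)}\right)^{F_iF_j/c}.
\]

\begin{theorem}\label{thm:main}
Fix positive integers $A$ and $c$. As $n\to\infty$, uniformly for $\ba,\bb\in[A]^n$,
\[
\frac{M_n(\ba,\bb,c)}{M_n(1,1,c)}=(1+o(1))\,\kappa(a_1,\dots,a_n)\,\kappa(b_n,\dots,b_1)\,\frac{Z_n(\ba,\bb)}{Z_n(1,1)}.
\]
Here $\kappa$ is the positive function of finite sequences given by \eqref{eq:kappa}. On sequences with entries in $[A]$, the function $\log\kappa$ is bounded, and it is determined up to $O(D^{-1/10})$ by the first $D$ entries.
\end{theorem}

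Each value of $\kappa$ is an explicit product times a rational number that is computed by a finite recursion. These factors cancel when we compare graphs that agree near their ends, and then we also have an error bound.

\begin{theorem}\label{thm:compare}
Let $D\in[n]$ and $\ba,\bb,\ba',\bb'\in[A]^n$. Suppose that $a_i=a_i'$ and $b_{n+1-i}=b'_{n+1-i}$ for $1\le i<D$. Then
\[
\frac{M_n(\ba,\bb,c)}{M_n(\ba',\bb',c)}=\frac{Z_n(\ba,\bb)}{Z_n(\ba',\bb')}\,\exp O(D^{-1/10}),
\]
where the implied constant depends only on $A$ and $c$.
\end{theorem}

\subsection{The individual pieces of the subdivision}
For $a\ge2$, Theorem~\ref{thm:main} gives the asymptotics of every term $V(S)$ in Theorem~\ref{thm:MS}. It also covers $a=1$. In that case $V(S)=0$ if $1\in S$. Otherwise, taking the constant term in $x_1$ turns $V(S)$ into a term with parameters $(n-1,c+1,b,c)$. Two consequences can be stated without $\kappa$.

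\begin{corollary}\label{cor:pieces}
Fix $a\ge2$ and $b,c\ge1$.
\begin{enumerate}
\item[(i)] For all $n$ and all $S\subseteq[n]$, the volume $V(S)$ is within a constant factor of
\[
M_n(a,b,c)\,Z_n(a-1_S,b+1_S)/Z_n(a,b).
\]
If $S\subseteq[D,n+1-D]$, the factor is $\exp O(D^{-1/10})$.
\item[(ii)] As $n\to\infty$,
\[
\sum_{S\subseteq[n]}\Big|\frac{V(S)}{M_n(a,b+1,c)}-\prod_{i\in S}\sin^2\varphi_i\prod_{i\notin S}\cos^2\varphi_i\Big|\longrightarrow0.
\]
\end{enumerate}
\end{corollary}

The function in \eqref{eq:CT} is formally the density of a Jacobi $\beta$-ensemble with $\beta=-c$. For positive $\beta$, the method of loop equations is developed in Johansson \cite{J}, and rigidity of the particles in Bourgade--Erd\H os--Yau \cite{BEY}. We borrow this strategy, along with Stieltjes's electrostatic description of the zeros of Jacobi polynomials. At negative $\beta$ there is no probability measure on the $x_i$, and convexity properties of flow polytopes take its place. The first product in $Z_n$ has the form suggested by the maximum entropy principle of Barvinok and Hartigan \cite{BH}.

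\subsection{Outline}
Section~\ref{sec:bg} fixes notation and attaches a potential to each vertex. Section~\ref{sec:ineq} proves identities and inequalities for the potentials, and Section~\ref{sec:loc} locates them. We prove Theorem~\ref{thm:compare} and Corollary~\ref{cor:pieces} in Section~\ref{sec:compare}, and Theorem~\ref{thm:main} in Section~\ref{sec:ends}. Section~\ref{sec:final} contains final remarks.

\section{Background and Notation}\label{sec:bg}

\subsection{Conventions}
We assume that $n$ is large. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $A$ and $c$ unless stated otherwise. Since $A$ is arbitrary, we enlarge it when we add boundedly many edges at a vertex. The symbol $L(t)$ stands for $K\log^K(3+t)$, with a constant $K$ that may change at each occurrence. For a vertex $i$, put $\hi=\min(i,n+1-i)$.

A graph is \emph{standard} if it is $k_{n+2}^{\ba,\bb,c}$ with $\ba,\bb\in[A]^n$. For an edge $e$ of $G$, the graph $G+e$ has one more copy of $e$. A graph is \emph{admissible} if it is $G$ or $G+e$ for a standard $G$. For standard $G$ we write
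\[
Z(G)=Z_n(\ba,\bb),\qquad \Xi(G)=\Xi_n(\ba,\bb)=\log\big(\vol G/Z(G)\big).
\]

For $i\ne j$ in $[n]$ let $\Gamma_{ij}=\log|\sin(\varphi_i+\varphi_j)/\sin(\varphi_i-\varphi_j)|$. When $i<j$ we have $\sin(\varphi_j+\varphi_i)-\sin(\varphi_j-\varphi_i)=2\sin\varphi_i\cos\varphi_j\lesssim\min(\hi,\hj)/n$. Hence
\begin{equation}\label{eq:Gamma}
0\le\Gamma_{ij}\lesssim\frac{\min(\hi,\hj)}{|i-j|},\qquad |F_j|\lesssim\frac1{\hj},\qquad h_i^*:=\frac1{\pi c}\sum_{j\ne i}F_j\Gamma_{ij}=O(L(\hi)).
\end{equation}

\subsection{The volume function and the potentials}
Let $G$ be admissible, with $m$ edges. Let $\be_1,\dots,\be_n$ be the standard basis of $\mathbb R^n$, and put $\be_0=\be_{n+1}=0$. For a pair $e=(i,j)$ with $i<j$, put $\alpha_e=\be_i-\be_j$. Let $\epsilon_e$ be $1$ if $j=n+1$ and $0$ otherwise. Define
\[
W_G(u)=\int_{f\ge0,\ \sum f_e\alpha_e=u}e^{-s(f)}\,df,\qquad s(f)=\sum_e\epsilon_ef_e,\qquad u\in\mathbb R^n,
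\]
with the measure normalized by the integer lattice. Slicing by the value of $s$ gives $W_G(0)=\vol G$. We write $\E$ for expectation with respect to the probability measure proportional to $e^{-s}df$ on the fiber over $0$, and we put $\mu_e=\E f_e$. This fiber is a cone of dimension $m-n$, so $\mu_e\le\E s=m-n$.

The function $W=W_G$ is finite and positive. It is log-concave by Pr\'ekopa's theorem, and hence continuous. It is also of class $C^2$. Indeed, for $x_i=i/(n+1)$, the Fourier transform of $e^{x\cdot u}W(u)$ is $\prod_e(\epsilon_e-(x+\ii\tau)\cdot\alpha_e)^{-1}$. The complete graph on $\{0,\dots,n\}$ contains four edge-disjoint spanning trees. For fixed $n$, the product over one tree lies in $L^2$ and decays at least like $|\tau|^{-1}$. So the transform is integrable against $1+|\tau|^2$.

We define the \emph{potentials} $\xi=\xi(G)$ and a seminorm by
\[
\xi=-\nabla\log W(0),\qquad C_G=-\nabla^2\log W(0),\qquad \|u\|^2=\|u\|_G^2=u\cdot C_Gu .
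\]
Put $\xi_0=0$ and $\xi_{n+1}=1$. For $e=(i,j)$, put $\xi_e=\xi_j-\xi_i=\epsilon_e-\xi\cdot\alpha_e$.

The \emph{reverse} $G^r$ of $G$ is obtained by relabeling $i\mapsto n+1-i$. It satisfies $W_{G^r}(-u_n,\dots,-u_1)=e^{\sum u_i}W_G(u)$. Thus reversal replaces $\xi_i$ by $1-\xi_{n+1-i}$, and it preserves the seminorm up to relabeling.

\section{Identities and inequalities for the potentials}\label{sec:ineq}

In this section $G$ is admissible. The \emph{defect} of an edge $e$ is $\delta_e=1-\mu_e\xi_e$.

\begin{lemma}[Adding an edge]\label{lem:edge}
For each edge $e$ of $G$,
\[
\frac{\vol(G+e)}{\vol G}=\mu_e=\frac1{\xi_e(G+e)},\qquad \xi(G)-\xi(G+e)=\mu_eC_{G+e}\alpha_e,\qquad \delta_e=\mu_e^2\|\alpha_e\|^2_{G+e}.
\]
Moreover $0\le\delta_e\le1$ and $0\le\xi_1\le\dots\le\xi_n\le1$.
\end{lemma}

\begin{proof}
Splitting $f_e$ between two parallel edges gives $\vol(G+e)=\mu_e\vol G$. We also have $W_{G+e}(u)=\int_0^\infty e^{-\lambda\epsilon_e}W_G(u-\lambda\alpha_e)\,d\lambda$, and therefore
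\[
W_G=(\epsilon_e+\alpha_e\cdot\nabla\log W_{G+e})\,W_{G+e}.
\]
The value and the logarithmic gradient of this identity at $0$ give the first two formulas. Pairing the second with $\alpha_e$ gives the third. Finally, increasing $f_e$ injects one fiber into another, so $e^{\lambda\epsilon_e}W_G(\lambda\alpha_e)$ is nondecreasing in $\lambda$. Hence $\xi_e\ge0$.
\end{proof}

The vector $\mu$ is a flow of strength $m-n$. So for any function $\phi$,
\[
\sum_{e=(i,j)}\mu_e\big(\phi(\xi_j)-\phi(\xi_i)\big)=(m-n)\big(\phi(1)-\phi(0)\big).
\]
Taking $\phi(x)=x$, and then $\phi(x)=1/(z-x)$ with $z\notin[0,1]$, we obtain
\begin{equation}\label{eq:kirchhoff}
\sum_e\delta_e=n,\qquad \sum_{e=(i,j)}(1-\delta_e)\frac{z(z-1)}{(z-\xi_i)(z-\xi_j)}=m-n.
\end{equation}

The next lemma shows that the defects are spread as thinly as the edges of a forest. It is in the spirit of the subspace concentration inequality of Henk and Linke \cite{HL}.

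\begin{lemma}[Forest inequality]\label{lem:forest}
Let $U$ be the set of edges with both ends in a nonempty set $B\subseteq[n]$. Then $\sum_{e\in U}\delta_e\le|B|-1$.
\end{lemma}

\begin{proof}
Put $d=|U|-|B|+1$. We must show that $\sum_U\mu_e\xi_e\ge d$, and we may assume $d\ge1$. Let $v(X)$ be the $d$-dimensional volume of $\{f\in\mathbb R^U_{\ge0}:\sum_Uf_e\alpha_e=X\}$. By the Brunn--Minkowski inequality, $\psi=v^{1/d}$ is concave on its supporting cone. It is homogeneous of degree one, so it is also superadditive there.

Now let $X=\sum_Uf_e\alpha_e$ be random, and put $\bar X=\E X$. Integrating first over the edges of $U$, we get for $\lambda\ge0$
\[
\frac{W(\lambda\bar X)}{W(0)}\ge\E\frac{v(X+\lambda\bar X)}{v(X)}\ge\E\Big(1+\lambda\frac{\psi(\bar X)}{\psi(X)}\Big)^d\ge1+\lambda d.
\]
The last step uses $\E[1/\psi(X)]\ge1/\E\psi(X)\ge1/\psi(\bar X)$. The derivative of the left side at $0$ is $\sum_U\mu_e\xi_e$.
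\end{proof}

\begin{lemma}[Hessian inequality]\label{lem:hess}
Let $p=(i,j)$ range over pairs of vertices with $j-i\ge5$. For all real $\lambda_p$,
\[
\Big\|\sum_p\lambda_p\alpha_p\Big\|^2\le61\sum_p\lambda_p^2\xi_p^2.
\]
\end{lemma}

\begin{proof}
Assign to $p$ the four paths $i\to k\to j$ with $k-\lfloor(i+j)/2\rfloor\in\{-1,0,1,2\}$. Each pair uses $8$ edges, and each edge is used by at most $16$ pairs. By greedy coloring, the pairs split into $121$ classes within which all paths are edge-disjoint. By Cauchy--Schwarz, it suffices to prove the inequality for one class with constant $\frac12$.

On each path use the coordinates $y=\min(f_{ik},f_{kj})\ge0$ and $f_{ik}-f_{kj}\in\mathbb R$. This change is piecewise linear and preserves measure. Let $Y_p$ be the sum of the four coordinates $y$ belonging to $p$. On the set where all $Y_p>\max(0,-\lambda_p)$, multiply those four coordinates by $1+\lambda_p/Y_p$. This map is injective, with Jacobian $\prod_p(1+\lambda_p/Y_p)^3$. It adds $\sum\lambda_p\alpha_p$ to $\sum f_e\alpha_e$, and it adds $\sum\lambda_p\epsilon_p$ to $s$. Hence
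\[
\Theta(\lambda):=e^{\sum\lambda_p\epsilon_p}\,\frac{W(\sum\lambda_p\alpha_p)}{W(0)}\ \ge\ \Theta_1(\lambda):=\E\prod_p(1+\lambda_p/Y_p)_+^3 .
\]
Integrating over the $y$'s with given sums produces the factor $\prod Y_p^3$. So $\Theta_1$ is the integral of $\prod(Y_p+\lambda_p)_+^3$ against a measure with finite moments, and it is of class $C^2$.

Both functions equal $1$ at $0$. Their gradients therefore agree there, and their Hessians are ordered. At $\lambda=0$ this gives
\[
-\nabla^2\log\Theta\preceq-\nabla^2\log\Theta_1=\operatorname{diag}(3\E Y_p^{-2})-\operatorname{Cov}\big((3/Y_p)_p\big)\preceq\operatorname{diag}(3\E Y_p^{-2}).
\]
Since $\Theta$ is log-concave, we also have $6\E Y_p^{-2}=\partial_p^2\Theta_1\le\partial_p^2\Theta\le(\partial_p\Theta)^2=\xi_p^2$.
\end{proof}

\section{Locating the potentials}\label{sec:loc}

Write $\xi_i=\sin^2(\pi t_i/2n)$ with $t_i\in[0,n]$. For $i\in[n]$ put $h_i=t_i-(i-\frac12)$, so that $h_i=0$ means $\xi_i=\sin^2\varphi_i$. Our aim is to show that $h_i$ is close to $h_i^*$.

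\subsection{The loop equation}
Let $\zeta=x+\ii y$ with $0\le x\le n$ and $y>0$. Put $\bar x=\min(x,n-x)$, $\rho=\bar x+y$ and $w=e^{\ii\pi\zeta/n}$. Define
\[
r(t)=\frac1n\cdot\frac{1-w^2}{1-2w\cos(\pi t/n)+w^2}=\frac{\ii}{2n}\Big(\cot\frac{\pi(\zeta-t)}{2n}+\cot\frac{\pi(\zeta+t)}{2n}\Big),
\]
and let $r_i=r(t_i)$ and $g(\zeta)=\sum_{i=1}^nr_i$. For $z=\sin^2(\pi\zeta/2n)$, equation \eqref{eq:kirchhoff} becomes
\begin{equation}\label{eq:loop}
\sum_{e=(i,j)}(1-\delta_e)r_ir_j=\frac{m-n}{n^2}.
\end{equation}

Let $P_y(t)=y/(\pi(t^2+y^2))$ be the Poisson kernel. For $y\le n$ and $t\in[0,n]$ we have $|\sin\frac{\pi(\zeta-t)}{2n}|\asymp|\zeta-t|/n$ and $|\sin\frac{\pi(\zeta+t)}{2n}|\asymp(\rho+|\zeta-t|)/n$. Together with the partial fraction expansion of the cotangent, this gives, for $t,t'\in[0,n]$,
\begin{equation}\label{eq:r}
|r(t)|\asymp\frac{\rho}{|\zeta-t|(\rho+|\zeta-t|)},\qquad |r(t)-r(t')|\lesssim\frac{|t-t'|}{|\zeta-t||\zeta-t'|},\qquad \re r(t)\ge P_y(x-t).
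\end{equation}

Let $\Delta(x)=x-\#\{i\in[n]:t_i<x\}$ on $(0,n)$, extended to an odd function of period $2n$. Its Fourier series is $-\frac2\pi\sum_i\sum_{k\ge1}k^{-1}\cos(\pi kt_i/n)\sin(\pi kx/n)$. Hence
\begin{equation}\label{eq:poisson}
(P_y*\Delta)(x)=-\int_y^\infty\im g(x+\ii y')\,dy'.
\end{equation}

\begin{proposition}[Rigidity]\label{prop:rigid}
For admissible $G$, we have $|g-1|\le L(\rho)/y$ when $y\ge1$, and $|h_i|\le L(\hi)$ for all $i\in[n]$.
\end{proposition}

\begin{proof}
First let $1\le y\le n$. Applying Lemma~\ref{lem:forest} to the sets $\{i\in[n]:|r_i|>\lambda\}$ and integrating over $\lambda$ gives
\[
\sum_{e=(i,j),\ i,j\in[n]}\delta_e\min(|r_i|,|r_j|)\le\sum_{i=1}^n|r_i|.
\]
Also $|r|\lesssim1/y$ and $m-n=cn^2/2+O(n)$. So \eqref{eq:loop} yields
\[
|g^2-1|\lesssim\Big(1+\sum_{i=1}^n|r_i|\Big)\Big/y.
\]
Fix $x$ and put $Q=1+\max_{1\le y\le n}|g(x+\ii y)|$. By the last bound in \eqref{eq:r}, at most $O(QR)$ points $t_i$ lie within distance $R\ge1$ of $x$. Summing the first bound in \eqref{eq:r} over dyadic distances gives $\sum|r_i|\lesssim Q\log(3+\bar x)$. Thus $Q^2\lesssim Q\log(3+\bar x)$, and so $\sum|r_i|\le L(\bar x)$.

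Since $\re g\ge0$, we have $|g+1|\ge1$, and the first claim follows for $y\le n$. The function $g-1$ is analytic for $|w|<1$ and vanishes at $w=0$. The Schwarz lemma therefore extends the claim to $y>n$.

For $x\notin\{t_i\}$, let $y\to0$ in \eqref{eq:poisson} and split the integral into three ranges.

On $0<y'\le1$, each point contributes $O(|r_i|)$, with $r_i$ evaluated at $x+\ii$. If $|x-t_i|>1$, this follows from \eqref{eq:r}. Otherwise it follows from $\int_0^1|\re(1/(u+\ii y'))|\,dy'\le\pi/2$ for real $u$, since $|r_i|\gtrsim1$. The total is at most $L(\bar x)$.

On $1\le y'\le2\bar x+2$, the first claim gives a total of at most $L(\bar x)$.

On $y'\ge2\bar x+2$, we use that $g$ is real on the lines $x=0$ and $x=n$. Reflection and Cauchy's estimate give $|\im g|\le\bar xL(y')/y'^2$, whose integral is at most $L(\bar x)$.

So $|\Delta(x)|\le L(\bar x)$. Letting $x$ approach $t_i$ gives $|h_i|\le L(\bar t_i)$. This forces $\bar t_i\lesssim\hi$, and the second claim follows.
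\end{proof}

\subsection{Long edges have small defect}

\begin{lemma}\label{lem:local}
For admissible $G$, $1\le I\le n+1$ and real $\lambda_{jk}$,
\begin{equation}\label{eq:energy}
\Big\|\sum_{0\le j<k\le I}\lambda_{jk}\alpha_{jk}\Big\|^2\le L(I)\frac{I^2}{n^4}\sum\lambda_{jk}^2(k-j)^2.
\end{equation}
For standard $G$, every edge $e=(i,j)$ satisfies $\delta_e\le L(\hi+\hj)/(j-i)^2$.
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{eq:gap}
\xi_k-\xi_j=\sin\frac{\pi(t_k-t_j)}{2n}\,\sin\frac{\pi(t_k+t_j)}{2n}.
\end{equation}
By rigidity, this is at most $L(I)(k-j)I/n^2$ for $j<k\le I+9$. If $k-j\le4$, write $\alpha_{jk}$ as $\alpha_{j,j+9}-\alpha_{k,j+9}$ or as $\alpha_{k-9,k}-\alpha_{k-9,j}$, whichever is defined. Each pair occurs in boundedly many such expressions, so Lemma~\ref{lem:hess} gives \eqref{eq:energy}.

Suppose that $B\subset B'\subseteq[0,i]$ are intervals of integers with $|B'|\le2|B|$. The averages of $\be_j$ over $B$ and over $B'$ differ by
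\[
\frac1{|B||B'|}\sum_{j\in B,\ k\in B'\setminus B}(\be_j-\be_k).
\]
By \eqref{eq:energy}, this vector has seminorm at most $L(i)i/n^2$. We can pass from $\{0\}$ to $[0,i]$ and then to $\{i\}$ in $O(\log(2+i))$ such steps. Using reversal as well, we get $\|\be_i\|\le L(\hi)\hi/n^2$.

Apply this in $G+e$ to obtain $\|\alpha_e\|_{G+e}\le L(\hi+\hj)(\hi+\hj)/n^2$. If $j-i$ exceeds a suitable $L(\hi+\hj)$, then rigidity and \eqref{eq:gap} give $\xi_e(G+e)\gtrsim(j-i)(\hi+\hj)/n^2$. The bound on $\delta_e$ then follows from Lemma~\ref{lem:edge}. For smaller $j-i$ it follows from $\delta_e\le1$.
\end{proof}

\subsection{Local averages}
Extend $h$ to $\mathbb Z$ by $h_{1-j}=-h_j$ and $h_{j+2n}=h_j$. Then $|h_{i+p}|\le L(\hi+|p|)$ for $i\in[n]$.

\begin{proposition}\label{prop:weak}
For standard $G$, $i\in[n]$ and $1\le y\le\sqrt{\hi}$,
\[
\sum_{p\in\mathbb Z}P_y(p)h_{i+p}=h_i^*+O(L(\hi)/y).
\]
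\end{proposition}

\begin{proof}
We first sharpen \eqref{eq:loop} for all $x$ and all $1\le y\le n$. Write $\approx$ for equality up to $O(L(\rho)/y^2)$. Rigidity and \eqref{eq:r} give, for distinct vertices $j,k$,
\begin{equation}\label{eq:lip}
|r_j-r_k|\le\frac{L(\hj)L(\hat k)\,|j-k|}{|\zeta-j||\zeta-k|},\qquad\text{and also}\qquad\sum_j\frac{L(\hj)}{|\zeta-j|^2}\le\frac{L(\rho)}y.
\end{equation}
With Lemma~\ref{lem:local}, this shows that $\sum_{e=(j,k)}\delta_e|r_j-r_k|^2\approx0$. Therefore
\[
\sum_{e=(j,k)}\delta_er_jr_k\approx\sum_{j=0}^{n+1}\beta_jr_j^2,\qquad\text{where }\beta_j=\frac12\sum_{e\ni j}\delta_e.
\]

By Lemma~\ref{lem:local}, the edges at $0$ and $n+1$ have total defect $O(1)$. The edges from $[0,k]$ to $[k+1,n+1]$ have total defect at most
\[
\sum_{p\ge1}\min(p,\hat k+1)L(\hat k+p)/p^2\le L(\hat k).
\]
Lemma~\ref{lem:forest} now gives $\sum_{j\le k}\beta_j\le k+L(\hat k)$ and $\sum_{j>k}\beta_j\le n-k+L(\hat k)$. These two sums add up to $n$ by \eqref{eq:kirchhoff}, so the first is $k+O(L(\hat k))$. Summation by parts and \eqref{eq:lip} then give $\sum\beta_jr_j^2\approx\sum_{j=1}^nr_j^2$. Thus \eqref{eq:loop} becomes
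\[
\frac c2g^2-\frac{c+2}2\sum_{j=1}^nr_j^2+\sum_{j=1}^n\big(a_jr(0)+b_jr(n)\big)r_j\approx\frac c2+\frac1{n^2}\sum_{j=1}^n\Big(a_j+b_j-\frac{c+2}2\Big).
\]

In both sums on the left we may replace $r_j$ by $r_j^0=r(j-\frac12)$, because $|r_j-r_j^0|\le L(\hj)/|\zeta-j|^2$. Put $T_j=\sum_{k\ge1}w^k\sin2k\varphi_j$. Direct calculation gives
\begin{gather*}
r^2=\frac{r(0)+r(n)}2\,r+\frac wn\partial_wr,\qquad \sum_jr_j^0=\frac{1-w^{2n}}{1+w^{2n}},\\
n^2r(0)r_j^0=1+2T_j\cot\varphi_j,\qquad n^2r(n)r_j^0=1-2T_j\tan\varphi_j.
\end{gather*}
Since $|w|^{2n}=e^{-2\pi y}$, the first line shows that $\sum(r_j^0)^2\approx\frac12(r(0)+r(n))\sum r_j^0$. The second line then gives $\frac c2(g^2-1)+\frac2n\sum F_jT_j\approx0$. By Proposition~\ref{prop:rigid}, $g^2-1\approx2(g-1)$. So
\[
g-1\approx-\frac2{cn}\sum_jF_jT_j.
\]
The Schwarz lemma extends this to $y>n$.

Now take $x=i-\frac12$ and $1\le y\le\sqrt{\hi}$, and integrate as in \eqref{eq:poisson}. With $\sigma=\sinh(\pi y/2n)$, we get
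\[
(P_y*\Delta)(x)=\frac1{2\pi c}\sum_jF_j\log\frac{\sin^2(\varphi_i+\varphi_j)+\sigma^2}{\sin^2(\varphi_i-\varphi_j)+\sigma^2}+O(L(\hi)/y).
\]
For $j=i$ the logarithm is at most $L(\hi)$. For $j\ne i$ it is $2\Gamma_{ij}+O(\log(1+y^2/(i-j)^2))$. Since $|F_j|\lesssim1/\hj$, the main term is $h_i^*+O(yL(\hi)/\hi)$, and $y/\hi\le1/y$.

Finally, put $t_j=j-\frac12+h_j$ for all $j\in\mathbb Z$ in this paragraph. If all $h_j$ were zero, then $\Delta$ would be odd about $x$, and $(P_y*\Delta)(x)$ would vanish. Hence
\[
(P_y*\Delta)(x)=\sum_{j\in\mathbb Z}\int_{j-1/2}^{t_j}P_y(x-t)\,dt=\sum_{j\in\mathbb Z}P_y(i-j)h_j+O(L(\hi)/y).
\]
Here we used that $|P_y'|\le P_y/y$, and that $P_y$ varies by a factor $O(1+h_j^2)$ on the $j$th interval.
\end{proof}

\section{Comparing two volumes}\label{sec:compare}

\subsection{Adding many edges}
A \emph{boundary edge at $j$} is an edge $(0,j)$ or $(j,n+1)$. In these two cases put, respectively,
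\[
(\gamma_e,q_e)=\Big(\sin^2\varphi_j,\ \frac\pi n\cot\varphi_j\Big),\qquad(\gamma_e,q_e)=\Big(\cos^2\varphi_j,\ -\frac\pi n\tan\varphi_j\Big).
\]
Then $|q_e|\lesssim1/\hj$. The definition of $Z_n$ and Lemma~\ref{lem:edge} give
\begin{equation}\label{eq:step}
\Xi(G+e)-\Xi(G)=-\log\big(\xi_e(G+e)/\gamma_e\big)+q_eh_j^*.
\end{equation}
Note that $h_j^*$ is the same for $G$ and $G+e$. All graphs in this section are standard. We call $B_I=\{j\in[n]:I\le\hj<2I\}$ a \emph{block}.

\begin{lemma}\label{lem:interp}
Let $E$ be a set of new boundary edges, with boundedly many at each vertex of $B_I$ and none elsewhere. Writing $j$ for the vertex in $[n]$ of an edge $e$, we have
\[
|\Xi(G+E)-\Xi(G)|\le\max_{G\subseteq H\subseteq G+E}\Big|\sum_{e\in E}q_e\big(h_j(H)-h_j^*(H)\big)\Big|+\frac{L(I)}I.
\]
\end{lemma}

\begin{proof}
We claim that for both $H=G$ and $H=G+e$,
\[
\Xi(G+e)-\Xi(G)=-q_e\big(h_j(H)-h_j^*(H)\big)+O(L(\hj)/\hj^2).
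\]
For large $\hj$, rigidity and Taylor's formula give $\log(\xi_e(H)/\gamma_e)=q_eh_j(H)+O(L(\hj)/\hj^2)$. Also $\xi_e(G)/\xi_e(G+e)=1-\delta_e=1+O(L(\hj)/\hj^2)$. So the claim follows from \eqref{eq:step}. For bounded $\hj$ we need only $\xi_e(G+e)\asymp\gamma_e$. This follows from rigidity and $\xi_e(G+e)=1/\mu_e\gtrsim n^{-2}$.

Let $E_\theta$ contain each element of $E$ independently with probability $\theta$. By the Margulis--Russo formula, the derivative in $\theta$ of the mean of $\Xi(G+E_\theta)$ is the mean of
\[
\sum_{e\in E}\big[\Xi(G+(E_\theta\cup\{e\}))-\Xi(G+(E_\theta\setminus\{e\}))\big].
\]
Apply the claim to each term with $H=G+E_\theta$, and integrate over $0\le\theta\le1$.
\end{proof}

\begin{lemma}\label{lem:far}
Let $E=\{(0,j):\hj\ge J\}$ or $E=\{(j,n+1):\hj\ge J\}$, where $J\ge1$. Then $|\Xi(G+E)-\Xi(G)|\le L(J)/\sqrt J$.
\end{lemma}

\begin{proof}
Add the edges one block $B_I$ at a time, for $I=J,2J,4J,\dots$. Let $q_j$ be $q_e$ for the new edge at $j\in B_I$, and $0$ at all other integers. This sequence has total variation $O(1/I)$, so $\sum_j|q_j-q_{j-p}|\lesssim\min(1,|p|/I)$. In every intermediate graph we therefore have
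\[
\Big|\sum_jq_j(h_j-h_{j+p})\Big|\le L(I+|p|)\min(1,|p|/I).
\]
Sum this against $P_y(p)$ with $y=\sqrt I$, and use $\sum_pP_y(p)=\coth\pi y$. Proposition~\ref{prop:weak} gives $|\sum q_j(h_j-h_j^*)|\le L(I)/\sqrt I$. Lemma~\ref{lem:interp} finishes the proof.
\end{proof}

\subsection{Smoothness of the potentials}
For an irregular set of edges, local averages are not enough: we must exclude rapid oscillation of $h_j$. Put $d_k=\xi_{k+1}-\xi_k$.

\begin{lemma}\label{lem:stable}
Let $2\le I<n$. Suppose that $G$ and $G'$ have the same $n$, and that $a_j-a_j'$ and $b_j-b_j'$ are constant on $\{j:\hj\ge I^4\}$. Then
\[
\Big(\sum_{k=1}^I\big(d_k(G)-d_k(G')\big)^2\Big)^{1/2}\le L(I)\frac I{n^2}.
\]
\end{lemma}

\begin{proof}
Put $J=I^4$. We can reach a common graph from $G$ and from $G'$ by adding boundedly many boundary edges at each $j$ with $\hj<J$, and boundedly many sets $E$ as in Lemma~\ref{lem:far}.

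Consider one boundary edge $e$ at $j$, and let $\sum\lambda_k^2=1$. By Lemma~\ref{lem:edge}, Cauchy--Schwarz and Lemma~\ref{lem:local},
\[
\Big|\sum_{k=1}^I\lambda_k\big(d_k(G+e)-d_k(G)\big)\Big|\le\sqrt{\delta_e}\,\Big\|\sum_{k=1}^I\lambda_k\alpha_{k,k+1}\Big\|_{G+e}\le\frac{L(\hj)}{\hj}\cdot L(I)\frac I{n^2}.
\]
The sum of these bounds over $\hj<J$ is at most $L(I)I/n^2$.

Now consider a nonempty set $E$, and let $e=(0,k)$ with $1\le k\le I+1$. Then
\[
\log\frac{\xi_k(G+e)}{\xi_k(G+E+e)}=\log\frac{\vol G\cdot\vol(G+E+e)}{\vol(G+e)\cdot\vol(G+E)}.
\]
By Lemma~\ref{lem:far}, replacing $\vol$ by $Z$ changes the right side by at most $L(I)/I^2$. By \eqref{eq:Gamma}, the resulting expression is $O(\sum_{\hj\ge J}\Gamma_{kj}/(k\hj))=O(1/J)$. Both potentials on the left are $O(k^2/n^2)$, so they differ by at most $L(I)/n^2$. Removing $e$ from either graph changes $\xi_k$ by $O(\delta_ek^2/n^2)$, which is at most $L(I)/n^2$. Hence adding $E$ changes each $d_k$ with $k\le I$ by at most $L(I)/n^2$.
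\end{proof}

\begin{proposition}\label{prop:strong}
If $a_j=b_j=1$ whenever $\hj\ge2I$, then $\sum_{j\in B_I}|h_j-h_j^*|\le L(I)I^{7/8}$.
\end{proposition}

\begin{proof}
We may assume that $I$ is large and $B_I\ne\varnothing$. By reversal it suffices to sum over $B=\{j\in B_I:j\le(n+1)/2\}$. Put $I'=\min(3I,\lfloor3n/4\rfloor)$.

We use the edge contraction of Morales and Shi \cite{MS} to shift the index. Let
\[
G_0=k_{n+2}^{1,1,c},\qquad G_1=k_{n+1}^{c+1,1,c},\qquad G_2=k_{n+1}^{1,c+1,c}.
\]
Then $W_{G_0}(0,u)=W_{G_1}(u)$ for $u\in\mathbb R^{n-1}$. Indeed, the flow on $(0,1)$ is determined by the other flows, and the edge $(1,n+1)$ contributes $\int_0^\infty e^{-\lambda}d\lambda=1$. Similarly $W_{G_0}(u,0)=W_{G_2}(u)$. Thus
\[
d_{k+1}(G_0)=d_k(G_1),\qquad d_k(G_0)=d_k(G_2)\qquad(1\le k\le n-2).
\]
Apply Lemma~\ref{lem:stable} to $G_1,G_2$ and then to $G_0,G$. We find that, in $G$,
\[
\sum_{k=2}^{I'}(d_k-d_{k-1})^2\le L(I)I^2/n^4 .
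\]

For $I/2\le k\le I'$ we have $\xi_k\asymp I^2/n^2$, $1-\xi_k\asymp1$ and $d_{k-1},d_k\le L(I)I/n^2$. In this range the first two derivatives of $\xi\mapsto\frac{2n}\pi\arcsin\sqrt\xi$ are $O(n^2/I)$ and $O(n^4/I^3)$. Taylor's formula and Cauchy--Schwarz give
\[
\sum_{I/2\le k\le I'}|h_{k+1}-2h_k+h_{k-1}|\le L(I)\sqrt I.
\]
So $\sum_{j\in B}|h_{j+p}-2h_j+h_{j-p}|\le p^2L(I)\sqrt I$ for $|p|\le I^{1/4}$. For larger $|p|$, rigidity bounds this sum by $IL(I+|p|)$. Summing against $P_y(p)$ and using Proposition~\ref{prop:weak}, we get
\[
\sum_{j\in B}|h_j-h_j^*|\le L(I)\big(yI^{3/4}+I/y\big)\qquad(1\le y\le\sqrt I).
\]
Take $y=I^{1/8}$.
\end{proof}

\subsection{The product formula}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $G^{[I]}$ be obtained from $G$ by setting $a_j=b_j=1$ for $\hj\ge I$. Proposition~\ref{prop:strong} applies to every graph between $G^{[I]}$ and $G^{[2I]}$. So Lemma~\ref{lem:interp} gives $|\Xi(G^{[2I]})-\Xi(G^{[I]})|\le L(I)I^{-1/8}$. Summing over dyadic scales,
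\begin{equation}\label{eq:trunc}
|\Xi(G)-\Xi(G^{[I]})|\le L(I)I^{-1/8}.
\end{equation}

Let $G,G'$ be the two graphs in the theorem, and take $I=\lceil D^{9/10}\rceil$. Then $G^{[I]}$ and $(G')^{[I]}$ differ only in edges $(j,n+1)$ with $j<I$ and edges $(0,j)$ with $n+1-j<I$. By \eqref{eq:step} and rigidity, each such edge changes $\Xi$ by at most $L(I)I/n^2$. Since $D\le n$,
\[
|\Xi(G)-\Xi(G')|\le L(I)\big(I^{-1/8}+I^2/n^2\big)\lesssim D^{-1/10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pieces}]
Part (i) is Theorem~\ref{thm:compare} with $(\ba',\bb')=(a,b)$, where the first assertion is the case $D=1$.

For (ii), let $\nu(S)$ be the product in the statement, and choose $S$ at random with law $\nu$. Compare $(a-1_S,b+1_S)$ with $(a,b+1)$, taking $D=\lceil\sqrt n\rceil$. The hypothesis of Theorem~\ref{thm:compare} fails with probability $O(D^3/n^2)=o(1)$.

The change in $F_i$ is $\chi_i=-n^{-1}\cot\varphi_i$ for $i\in S$, and $\chi_i=n^{-1}\tan\varphi_i$ otherwise. The $\chi_i$ are independent, with mean $0$ and variance $n^{-2}$. With $h^*$ computed at $(a,b+1)$,
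\[
\frac{Z_n(a-1_S,b+1_S)}{Z_n(a,b+1)}=\nu(S)\exp\Big(-\pi\sum_i\chi_ih_i^*-\frac1c\sum_{i<j}\chi_i\chi_j\Gamma_{ij}\Big).
\]
By \eqref{eq:Gamma}, the exponent has second moment at most $L(n)/n$. So the density of the probability measure $V(S)/M_n(a,b+1,c)$ with respect to $\nu$ tends to $1$ in probability. This implies (ii).
\end{proof}

\section{The factors at the two ends}\label{sec:ends}

It remains to treat a fixed number of exponents at each end. Let $m_\lambda$ and $p_k$ denote the monomial and power sum symmetric functions in $z_1,z_2,\dots$, and put $\partial_i=\partial/\partial z_i$. For a positive integer $a$, consider
\[
\mathcal D_a=\sum_i\big(az_i\partial_i+z_i^2\partial_i^2\big)-c\sum_{i<j}\frac{z_iz_j}{z_i-z_j}(\partial_i-\partial_j).
\]
This is a form of the Laplace--Beltrami operator for Jack polynomials \cite{St}, at a negative parameter. It commutes with setting the last variable to zero, so it acts on symmetric functions.

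For $p\ge q$, the operator indexed by $i<j$ sends $z_i^pz_j^q+z_i^qz_j^p$ to $-q$ times itself, plus terms with exponents strictly between $q$ and $p$. So $\mathcal D_a$ is triangular in the basis $m_\lambda$, with diagonal entries
\[
\sum_i\lambda_i\big(a+\lambda_i-1+c(i-1)\big).
\]
In particular, it is invertible in each positive degree. We may therefore define a linear functional $\Lambda_a$ recursively by
\[
\Lambda_a(1)=1,\qquad\Lambda_a(f)=\frac c2\,\Lambda_a\Big(\frac{\partial}{\partial p_1}\mathcal D_a^{-1}f\Big)\quad\text{for homogeneous $f$ of positive degree.}
\]
Its values on the $m_\lambda$ are rational.

Let $U=\prod x_i^{-a}(1-x_i)^{-b_i}\prod_{i<j}(x_j-x_i)^{-c}$, expanded for $|x_1|<\dots<|x_n|<1$. Put $z_i=1/x_i$ and $\langle f\rangle=\Res(fU)/\Res U$, where $\Res$ extracts the coefficient of $(x_1\cdots x_n)^{-1}$. By \eqref{eq:CT}, every monomial in $z$ has positive average.

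\begin{lemma}\label{lem:moments}
Fix $a$ and a homogeneous symmetric function $f$ of degree $d$. Then $n^{-2d}\langle f\rangle\to\Lambda_a(f)$ as $n\to\infty$, uniformly for $\bb\in[A]^n$.
\end{lemma}

\begin{proof}
We induct on $d$, the case $d=0$ being clear. Following Aomoto \cite{A} and \cite{MS}, we use that a derivative has zero residue. Expanding $\sum_i\Res\frac\partial{\partial x_i}[(1-x_i)(\partial_if)U]=0$ gives
\[
\langle\mathcal D_af\rangle=\Big\langle\sum_i\big(z_i\partial_i^2+(a+b_i-1)\partial_i\big)f\Big\rangle+c\Big\langle\sum_{i\ne j}\frac{z_j}{z_j-z_i}\partial_if\Big\rangle.
\]
The derivation in the last term sends $p_1$ to $\binom n2$. For $k\ge2$ it sends $p_k$ to $-k\sum_{i<j}z_iz_j(z_i^{k-2}-z_j^{k-2})/(z_i-z_j)$.

The right side is therefore $c\binom n2\langle\partial f/\partial p_1\rangle$, plus the average of a homogeneous polynomial of degree $d-1$ whose coefficients are bounded independently of $n$. By positivity and induction, this remainder is $O_f(\langle p_1^{d-1}\rangle)=O_f(n^{2d-2})$. Now replace $f$ by $\mathcal D_a^{-1}f$ and apply the induction hypothesis to the main term.
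\end{proof}

For $\ba=(a_1,\dots,a_D)$ define the symmetric function
\[
f_\ba(z)=\CT_{x_D}\cdots\CT_{x_1}\prod_{i=1}^D\Big(x_i^{1-a_i}\prod_j(1-x_iz_j)^{-c}\Big)\prod_{i<j\le D}(x_j-x_i)^{-c}.
\]
It is homogeneous of degree $d=\sum(a_i-1)+c\binom D2$. Its coefficients are nonnegative integers, and the coefficient of $z_1^d$ is $M_D(\ba,c,c)\ge1$.

By Lemma~\ref{lem:edge} and rigidity, adding an edge $(0,1)$ multiplies the volume by at least a constant times $n^2$. So for fixed $\ba$, the average $\langle f_\ba\rangle\ge\langle z_1^d\rangle$ is at least a constant times $n^{2d}$. Hence $\Lambda_a(f_\ba)>0$. With $a_j=1$ for $j>D$, we define
\begin{equation}\label{eq:kappa}
\kappa(\ba)=\frac{\Lambda_{1+cD}(f_\ba)}{\Lambda_{1+cD}(f_{(1^D)})}\prod_{i=1}^D\Big(\frac{(2i-1)\pi}4\Big)^{2a_i-2}\prod_{1\le i<j<\infty}\Big(\frac{i+j-1}{j-i}\Big)^{\omega_{ij}},
\end{equation}
where
\[
\omega_{ij}=\frac{(4a_i-c-2)(4a_j-c-2)-(2-c)^2}{\pi^2c\,(2i-1)(2j-1)}.
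\]
The infinite product converges, since $\omega_{ij}=0$ for $i>D$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First fix $\ba\in[A]^D$, and pad it with ones to length $n$. Take the constant terms in $x_1,\dots,x_D$ in \eqref{eq:CT}. The factors involving these variables give $\prod_{j>D}x_j^{-cD}$ times a symmetric function of $z_{D+1},\dots,z_n$. This function has top homogeneous part $f_\ba$, and its lower parts depend only on $\ba$ and $b_1,\dots,b_D$. By Lemma~\ref{lem:moments}, uniformly in $\bb$,
\[
M_n(\ba,\bb,c)\sim\Lambda_{1+cD}(f_\ba)\,n^{2d}\,M_{n-D}(1+cD,(b_{D+1},\dots,b_n),c).
\]
Divide this by the same formula for $\ba=(1^D)$.

In $Z_n(\ba,\bb)/Z_n(1,\bb)$, only factors with $i\le D$ remain. For fixed $i<j$,
\[
n\sin\varphi_i\to\frac{(2i-1)\pi}4,\qquad F_i\to\frac{4a_i-c-2}{\pi(2i-1)},\qquad\Gamma_{ij}\to\log\frac{i+j-1}{j-i}.
\]
For $i\le D$ we have $|F_iF_j\Gamma_{ij}|=O_D(1/(j\hj))$ by \eqref{eq:Gamma}, so we may pass to the limit in the product. We conclude that
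\begin{equation}\label{eq:limit}
\Xi_n(\ba,\bb)-\Xi_n(1,\bb)\longrightarrow\log\kappa(\ba)\qquad\text{uniformly for }\bb\in[A]^n.
\end{equation}
Letting $n\to\infty$ in Theorem~\ref{thm:compare} now proves both stated properties of $\log\kappa$.

Finally let $\ba,\bb\in[A]^n$ be arbitrary, and fix $D$. Replace all but the first $D$ entries of $\ba$ and the last $D$ entries of $\bb$ by ones. By Theorem~\ref{thm:compare}, this changes $\Xi_n$ by $O(D^{-1/10})$. Only finitely many patterns remain, and $\Xi$ is invariant under reversal. So we may apply \eqref{eq:limit} at each end in turn. We obtain
\[
\Xi_n(\ba,\bb)-\Xi_n(1,1)=\log\kappa(a_1,\dots,a_n)+\log\kappa(b_n,\dots,b_1)+O(D^{-1/10})+o(1),
\]
uniformly in $\ba$ and $\bb$. Let $n\to\infty$ and then $D\to\infty$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The end factors are needed}
By Theorem~\ref{thm:morris},
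\[
\frac{M_n(a+1,b,c)}{M_n(a,b,c)}=\prod_{j=0}^{n-1}\frac{a+b-1+(n-1+j)c/2}{a+jc/2}.
\]
For $a\ge2$, the centered second difference in $a$ of the logarithm of this ratio tends to $-\sum_{j\ge0}\log(1-(a+jc/2)^{-2})>0$. In contrast, $\log Z_n(a,b)$ is quadratic in $a$, so its third difference vanishes. Thus $\kappa$ is not constant, and the bounded error in the case $D=1$ of Theorem~\ref{thm:compare} cannot be replaced by $o(1)$.

\subsection{Error terms and growing multiplicities}
Our formulas are asymptotic, so they do not recover the exact sums of Theorem~\ref{thm:MS} for a given $n$. We have not optimized the exponent $1/10$, and we give no rate of convergence in Theorem~\ref{thm:main}. It would also be interesting to let $a$ and $b$ grow with $n$. We expect the nodes $\sin^2\varphi_i$ to be replaced then by zeros of Jacobi polynomials.

\begin{thebibliography}{99}
\bibitem{A} K. Aomoto, Jacobi polynomials associated with Selberg integrals, \emph{SIAM J. Math. Anal.} 18 (1987), 545--549.
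\bibitem{BV} W. Baldoni and M. Vergne, Kostant partitions functions and flow polytopes, \emph{Transform. Groups} 13 (2008), 447--469.
\bibitem{BH} A. Barvinok and J. A. Hartigan, Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes, \emph{Adv. in Appl. Math.} 45 (2010), 252--289.
\bibitem{BEY} P. Bourgade, L. Erd\H os and H.-T. Yau, Universality of general $\beta$-ensembles, \emph{Duke Math. J.} 163 (2014), 1127--1190.
\bibitem{CRY} C. S. Chan, D. P. Robbins and D. S. Yuen, On the volume of a certain polytope, \emph{Experiment. Math.} 9 (2000), 91--99.
\bibitem{CKM} S. Corteel, J. S. Kim and K. M\'esz\'aros, Flow polytopes with Catalan volumes, \emph{C. R. Math.} 355 (2017), 248--259.
\bibitem{HL} M. Henk and E. Linke, Cone-volume measures of polytopes, \emph{Adv. Math.} 253 (2014), 50--62.
\bibitem{J} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998), 151--204.
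\bibitem{LY} J. Leake and M. Mohammadi Yekta, New bounds for integer flows and Verma modules, via denormalized Lorentzian Laurent series, arXiv:2605.15136.
\bibitem{LM} J. Leake and A. H. Morales, Capacity bounds on integral flows and the Kostant partition function, arXiv:2406.07838.
\bibitem{M} K. M\'esz\'aros, Product formulas for volumes of flow polytopes, \emph{Proc. Amer. Math. Soc.} 143 (2015), 937--954.
\bibitem{MS} A. H. Morales and W. Shi, Refinements and symmetries of the Morris identity for volumes of flow polytopes, \emph{C. R. Math.} 359 (2021), 823--851.
\bibitem{Sh} N. Shyntas, A combinatorial proof of the Chan--Robbins--Yuen volume formula, arXiv:2610.19119.
\bibitem{St} R. P. Stanley, Some combinatorial properties of Jack symmetric functions, \emph{Adv. Math.} 77 (1989), 76--115.
\bibitem{Z} D. Zeilberger, Proof of a conjecture of Chan, Robbins, and Yuen, \emph{Electron. Trans. Numer. Anal.} 9 (1999), 147--148.
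\end{thebibliography}

\end{document}
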